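\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\normalfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace*{2mm} $\square$ \medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\binomial}{Binomial}

\begin{document}

\title{A short proof of clustering and coexistence \\ in the one-dimensional vectorial Deffuant model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 In the vectorial Deffuant model, individuals hold binary opinions on $F$ issues and are influenced only by neighbors
 with whom they have at most $\theta$ disagreements.
 Lanchier and Scarlatos proved that the process on the integers, started from the uniform product measure, fixates with all
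 opinion profiles present when $F \geq 4\theta - 1$.
 We derive this theorem from the fact that, on average, as many disagreements enter a given edge as leave it.
 The proof uses neither ancestral paths nor large deviations.
 The same balance gives short proofs of their other two theorems: clustering when $F = \theta + 1$, and coexistence from
 biased initial distributions when $F > 2\theta$.
 It also extends coexistence in the uniform case to all $\theta \leq F/2 - \sqrt{(F \log F)/2}$, which asymptotically reaches
 the conjectured critical threshold $F/2$.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

 The voter model~\cite{clifford_sudbury_1973, holley_liggett_1975} describes a population whose members copy their neighbors
 unconditionally, and on the integers this produces ever larger regions of agreement.
 In the models of Axelrod~\cite{axelrod_1997} and of Deffuant et al.~\cite{deffuant_al_2000}, neighbors who differ too much
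 ignore each other.
 Such a pair is a barrier to the spread of opinions, but the barrier can be worn down by the rest of the population.
 The long-term behavior depends on whether some barriers last forever.
 Lanchier and Scarlatos~\cite{lanchier_scarlatos_2014} studied this question for the vectorial Deffuant model, and the purpose
 of this paper is to give simpler, self-contained proofs of their results. \medskip

\noindent{\bf Model description} --
 Fix integers $F > \theta \geq 1$.
 At time $t$, each vertex $x \in \Z$ has a profile $\eta_t (x) \in \Gamma := \{0, 1\}^F$, which lists its opinions on $F$ issues.
 Write $H (u, v)$ for the number of issues on which the profiles $u$ and $v$ differ.
 At rate one, vertex $x$ picks one of its two neighbors $y$ uniformly at random.
 If $1 \leq H (\eta_t (x), \eta_t (y)) \leq \theta$, then $x$ adopts the opinion of $y$ on a single issue, drawn uniformly from
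 those on which they differ.
 Otherwise, nothing changes.
 As in~\cite{lanchier_scarlatos_2014}, the system is said to
\begin{itemize}
 \item {\bf cluster} if $P (\eta_t (x) \neq \eta_t (y)) \to 0$ as $t \to \infty$ for all $x, y \in \Z$,
 \item {\bf fixate} if, almost surely, each $\eta_t (x)$ is eventually equal to some profile $\eta_{\infty} (x)$,
 \item {\bf coexist} if it fixates and, almost surely, all $2^F$ profiles appear in $\eta_{\infty}$.
\end{itemize}

\noindent{\bf Main results} --
 The initial profiles are always independent and identically distributed.
 The principal case is
\begin{equation}
\label{eq:uniform}
 P (\eta_0 (x) = u) = 2^{-F} \quad \hbox{for all} \quad u \in \Gamma,
\end{equation}
 for which the simulations of Adamopoulos and Scarlatos~\cite{adamopoulos_scarlatos_2012} suggest a transition from coexistence
 to clustering near $\theta = F/2$.
 Theorems~\ref{th:flux}--\ref{th:biased-fix} below are those of~\cite{lanchier_scarlatos_2014}, with the same numbering.

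 The first is obtained there by adapting the work of Lanchier and Schweinsberg~\cite{lanchier_schweinsberg_2012}, who combine
 a parity obstruction with a reflection argument of Adelman~\cite{adelman_1976}.
 We use instead that lasting barriers force all the profiles to survive, whereas an absorbing configuration contains at most
 two profiles when $F = \theta + 1$.
\begin{theorem} --
\label{th:flux}
 Under~\eqref{eq:uniform}, the system clusters if $F = \theta + 1$.
\end{theorem}
 The central result of~\cite{lanchier_scarlatos_2014} is the second one.
 Its original proof starts from a fixation criterion in the style of Bramson and Griffeath~\cite{bramson_griffeath_1989},
 as adapted in~\cite{lanchier_scarlatos_2013}.
 It traces opinions back along ancestral paths, assigns random weights to the edges, and proves large deviation estimates for
 the total weight of an interval.
 Separate computations then treat $F \geq 4\theta$, $F = 4\theta - 1 \geq 7$ and $(F, \theta) = (3, 1)$.
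 Our proof takes the expectation of a counting identity at one edge (Lemma~\ref{lem:balance}) and gets fixation from
 martingale convergence (Lemma~\ref{lem:walls}).
 It is contained in Sections~\ref{sec:coupling} and~\ref{sec:uniform-fix}.
\begin{theorem} --
\label{th:uniform-fix}
 Under~\eqref{eq:uniform}, the system coexists if $F \geq 4\theta - 1$.
\end{theorem}
 The third result concerns a population concentrated on $u_- := (0, \ldots, 0)$ and $u_+ := (1, \ldots, 1)$:
\begin{equation}
\label{eq:biased}
 P (\eta_0 (x) = u) = \rho \quad \hbox{for} \ u \notin \{u_-, u_+\}, \qquad
 P (\eta_0 (x) = u_{\pm}) = 1/2 - (2^{F - 1} - 1) \rho.
\end{equation}
 It is stated in~\cite{lanchier_scarlatos_2014} for all sufficiently small $\rho > 0$, and our counting gives an explicit range.
\begin{theorem} --
\label{th:biased-fix}
 Under~\eqref{eq:biased}, the system coexists if $F > 2\theta$ and $0 < \rho \leq 2^{-F} / (4\theta + 2)$.
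\end{theorem}
 Finally, a few additional lines establish the coexistence half of the prediction in~\cite{adamopoulos_scarlatos_2012},
 to leading order in $F$.
\begin{theorem} --
\label{th:half}
 Under~\eqref{eq:uniform}, the system either clusters or coexists.
 It coexists if
 $$ P (\binomial (F, 1/2) \leq \theta) \leq 1 / (2\theta + 1), $$
 and in particular if $\theta \leq F/2 - \sqrt{(F \log F)/2}$.
\end{theorem}
 We are not aware of an earlier proof of Theorem~\ref{th:half}.
 The closest result is in~\cite{lanchier_scarlatos_general}, which treats a different dynamics where the whole profile is
 copied at once.
 Fixation on the hypercube is obtained there for $F / \theta > 2$ and $\theta$ large, again through ancestral paths and
 large deviations.

 Several of our ingredients are borrowed.
 The representation of disagreements by particles comes from~\cite{lanchier_2012, lanchier_schweinsberg_2012}.
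 From~\cite{lanchier_scarlatos_2014} we take the comparison between the particles that an edge absorbs and those it releases,
 the correction due to the first arrival, and the idea that collisions between mobile particles settle the case $(3, 1)$.
 Counts of disagreements were used on finite graphs for related models in~\cite{lanchier_2010, lanchier_2012}.
 The equality of mean inflow and mean outflow is the simplest case of the mass transport principle, which has been applied to
 activated random walks in~\cite{amir_gurel_2010, cabezas_rolla_sidoravicius_2014} and to clustering of cyclic particle systems
 in~\cite{foxall_lyu_2017}.
 The martingale is the classical one for the voter model.
 What we add is that the comparison of~\cite{lanchier_scarlatos_2014} can be made exactly, in expectation, at a single edge,
 and that this suffices for all four theorems.


\section{Coupling with annihilating random walks}
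\label{sec:coupling}

 Label the edges by their midpoints $e \in \Z + 1/2$.
 Let $\xi_t (e) \subset \{1, \ldots, F\}$ be the set of issues on which the endpoints of $e$ differ at time $t$, and let
 $\zeta_t (e) := \card \xi_t (e)$.
 We view each $i \in \xi_t (e)$ as a {\bf particle} on $e$ at level $i$.
 The edge is {\bf live} when $\zeta_t (e) \leq \theta$ and a {\bf blockade} otherwise.

 We construct the process in the manner of Harris~\cite{harris_1972}.
 Give each edge an independent Poisson clock of rate one, and mark each ring independently with a uniform sign $\pm$ and a uniform
 ordering of the issues.
 When the clock of a nonempty live edge $e$ rings, vertex $e \pm 1/2$ switches its opinion on the issue $i \in \xi_{t-} (e)$
 that comes first in the ordering.
 All other rings are ignored.
 In terms of particles, the one at level $i$ jumps from $e$ to $e \pm 1$, and if that edge already has a particle at level $i$
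 then the two annihilate there.
 Note that the particle system is determined by $\xi_0$ and the marked clocks.

 Up to any finite time, the edges whose clocks have not rung split $\Z$ into finite intervals, so the process is well defined.
 The construction has two immediate consequences.
\begin{itemize}
 \item {\bf Ergodicity.}
 The process is a translation equivariant function of an i.i.d.\ sequence.
 Hence, if an event has positive probability, then almost surely infinitely many of its translates occur in each direction.
 \item {\bf Cutting.}
 To cut finitely many edges means to delete their clocks, so that the resulting pieces of $\Z$ evolve independently.
 Since rings at blockades are ignored, the cut process and the original one agree up to and including the first time at which
 a cut edge is live, and this time is the same for both.
\end{itemize}
 Throughout the paper, we fix an edge $e$ and write
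 $$ \begin{array}{rcl}
    Z & := & \zeta_0 (e), \vspace*{2pt} \\
    T & := & \inf \,\{t \geq 0 : e \ \hbox{is live at time} \ t \} \in [0, \infty], \vspace*{2pt} \\
    K & := & \hbox{number of jumps onto $e$ at times $t \leq T$}, \vspace*{2pt} \\
    A & := & \hbox{number of annihilations on $e$ at times $t > T$}. \end{array} $$
 Thus, the edge absorbs $K$ particles and then, if $T < \infty$, releases $Z \wedge \theta$ particles.
 The key lemma says that, on average, it cannot absorb more than it releases.
\begin{lemma} --
\label{lem:balance}
 We have $E K + 2 E A \leq E ((Z \wedge \theta) \,\ind \{T < \infty\})$.
\end{lemma}
\begin{proof}
 Let $I_t$ and $O_t$ be the numbers of jumps onto $e$ and out of $e$ by time $t$.
 By translation invariance, the jumps $e - 1 \to e$ have the same mean number as the jumps $e \to e + 1$, and likewise in the
 other direction.
 Therefore $E I_t = E O_t \leq t$.

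 Let $K_t$ and $A_t$ count those events in the definitions of $K$ and $A$ that occur by time $t$.
 Then
 $$ \zeta_t (e) \,\ind \{T \leq t\} \ = \ (Z \wedge \theta) \,\ind \{T \leq t\} + (I_t - K_t) - O_t - 2 A_t. $$
 Indeed, every term vanishes when $t < T$.
 At time $T$, the edge has exactly $Z \wedge \theta$ particles because $\zeta (e)$ moves by unit steps, and the last three terms
 record the later arrivals, departures and annihilations.
 The left-hand side is nonnegative, so taking expectations gives
 $$ E K_t + 2 E A_t \ \leq \ E ((Z \wedge \theta) \,\ind \{T \leq t\}). $$
 Monotone convergence completes the proof.
\end{proof}

 Call an edge a {\bf wall} if it is a blockade at all sufficiently large times, and say that {\bf walls exist} if $e$ is a wall
 with positive probability.
\begin{lemma} --
\label{lem:walls}
 If walls exist, then the system fixates.
 If~\eqref{eq:uniform} also holds, then it coexists.
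\end{lemma}
\begin{proof}
 Fix edges $a < b$, an integer $n \geq 0$ and an issue $i$, and let $\sigma$ be the first time $t \geq n$ at which $a$ or $b$ is live.
 For $t \geq n$, let $M_t$ be the number of vertices between $a$ and $b$ that have opinion 1 on issue $i$ at time $t \wedge \sigma$.
 Before time $\sigma$, the edges $a$ and $b$ cause no update, while each edge between them increases and decreases $M$ by one
 at equal rates.
 So $M$ is a bounded integer-valued martingale, and is almost surely eventually constant.
 On the event $\sigma = \infty$, this means that the opinions on issue $i$ between $a$ and $b$ eventually stop changing.

 Almost surely, this holds for all the countably many choices of $(a, b, n, i)$.
 By ergodicity, every vertex lies between two walls $a$ and $b$, for which $\sigma = \infty$ when $n$ is large.
 This proves fixation.

 Under~\eqref{eq:uniform}, the law of the process is unchanged when 0 and 1 are exchanged on any given set of issues.
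 Hence $\eta_{\infty} (0)$ is uniform on $\Gamma$, and every profile appears in $\eta_{\infty}$ by ergodicity.
\end{proof}


\section{Proof of Theorem~\ref{th:flux}}
\label{sec:flux}

 We first prove a counterpart to Lemma~\ref{lem:walls}, valid for all $F$ and $\theta$.
\begin{lemma} --
\label{lem:no-walls}
 If walls do not exist, then the system clusters.
\end{lemma}
\begin{proof}
 There are at most $K + A$ annihilations on $e$, which is almost surely finite by Lemma~\ref{lem:balance}.
 A blockade can only become live through an annihilation, so an edge that is a blockade after its last annihilation is a wall.
 Hence every edge is eventually live and free of annihilations.
 In particular, for a set $J$ of $L$ consecutive edges, the event
 $$ G_t := \{\hbox{at some time $s \geq t$, there is a blockade or an annihilation in $J$}\} $$
 has probability tending to zero as $t \to \infty$.

 Fix a level $i$, and let $N_t$ be the number of particles in $J$ at this level at time $t$.
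 When $N_t \geq 2$, let $a < b$ be the positions of the two leftmost ones.
 Given the history up to time $t$, the following has probability at least some $c = c (L, F) > 0$:
 during $(t, t + 1]$, the clocks of $a, a + 1, \ldots, b - 1$ ring once each, in this order, with sign $+$ and with issue $i$ first,
 and there is no other ring in $J$ or on the two adjacent edges.
 In that case, either some edge of $J$ is a blockade along the way, or the particle at $a$ travels to $b$ and annihilates.
 Therefore $c \,P (N_t \geq 2) \leq P (G_t)$, and
 $$ P (i \in \xi_t (e)) \ = \ E N_t / L \ \leq \ 1/L + P (N_t \geq 2) \ \leq \ 1/L + P (G_t) / c. $$
 Letting $t \to \infty$ and then $L \to \infty$, and summing over $i$, we get $E \zeta_t (e) \to 0$.
 Clustering follows because $P (\eta_t (x) \neq \eta_t (y)) \leq |x - y| \,E \zeta_t (e)$.
\end{proof}

 Now let $F = \theta + 1$, assume~\eqref{eq:uniform}, and suppose that walls exist.
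 By Lemma~\ref{lem:walls}, the system fixates in a configuration with $2^F \geq 4$ profiles.
 This configuration has no nonempty live edge, since every clock rings at arbitrarily large times.
 Any two neighbors therefore agree on all issues or on none, which leaves room for only two profiles.
 This contradiction shows that walls do not exist, and Lemma~\ref{lem:no-walls} gives the theorem. \hspace*{2mm} $\square$


\section{Proof of Theorem~\ref{th:uniform-fix}}
\label{sec:uniform-fix}

 Assume~\eqref{eq:uniform}.
 The sets $\xi_0 (e')$, $e' \in \Z + 1/2$, are then independent uniform subsets of $\{1, \ldots, F\}$, and $Z$ is $\binomial (F, 1/2)$.
 We need one observation about the particles that $e$ absorbs.
\begin{lemma} --
\label{lem:levels}
 There is a random sequence of levels $i_1, i_2, \ldots$, independent of $\xi_0 (e)$, such that the $k$th jump onto $e$ is at
 level $i_k$ for every $k \leq K$.
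\end{lemma}
\begin{proof}
 Cut $e$, and list the levels of the successive jumps onto $e$ in the cut process, completing the list with ones if it is finite.
 No particle leaves $e$ in this process, so the list is a function of the marked clocks and of the sets $\xi_0 (e')$ with $e' \neq e$.
 The cut process agrees with the original one up to and including time $T$.
\end{proof}

 By Lemma~\ref{lem:walls}, it is enough to show that walls exist.
 Suppose they do not, so that $T < \infty$ almost surely.
 With positive probability, $\xi_0 (e - 1) = \xi_0 (e) = \{1\}$ and the first ring among the edges $e - 2, \ldots, e + 1$ is
 at $e - 1$ with sign $+$.
 Hence $E A > 0$, and Lemma~\ref{lem:balance} gives
\begin{equation}
\label{eq:strict}
 E K \ < \ E (Z \wedge \theta).
\end{equation}
 On the other hand, when $Z > \theta$, the number of particles on $e$ goes from $Z$ to $\theta$ in $K$ unit steps, and the first
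 step is upward if $i_1 \notin \xi_0 (e)$.
 So in all cases
 $$ K \ \geq \ Z - (Z \wedge \theta) + 2 \cdot \ind \{Z > \theta, \ i_1 \notin \xi_0 (e)\}. $$
 By Lemma~\ref{lem:levels}, the last event has probability $(1/2) \,P (Z' > \theta)$, where $Z'$ is $\binomial (F - 1, 1/2)$.
 Taking expectations and using~\eqref{eq:strict}, we obtain
\begin{equation}
\label{eq:final}
 F/2 + P (Z' > \theta) \ < \ 2 E (Z \wedge \theta).
\end{equation}
 This is impossible when $F \geq 4\theta - 1$.
 If $(F, \theta) = (3, 1)$, then both sides of~\eqref{eq:final} equal $7/4$.
 In every other case $F - 1 \geq 2\theta + 1$, so $P (Z' > \theta) \geq 1/2$ and the left-hand side is at least
 $(F + 1)/2 \geq 2\theta$, while the right-hand side is at most $2\theta$. \hspace*{2mm} $\square$


\section{Proof of Theorem~\ref{th:biased-fix}}
\label{sec:biased-fix}

 We work under the assumptions of Theorem~\ref{th:biased-fix}, so that
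 $$ \delta \ := \ P (\eta_0 (x) \notin \{u_-, u_+\}) \ = \ (2^F - 2) \rho \ < \ 1 / (4\theta + 2). $$
 Symmetry no longer guarantees that every profile survives, so we look for blockades that are never hit and use them to shelter
 a given profile.
 Let $D$ be the event that one endpoint of $e$ starts with $u_-$ and the other with $u_+$.
\begin{lemma} --
\label{lem:untouched}
 With positive probability, $D$ occurs and neither endpoint of $e$ ever changes.
\end{lemma}
\begin{proof}
 Let $W := K - (Z \wedge \theta) \,\ind \{T < \infty\}$, so that $W \geq - \theta$, and $E W \leq 0$ by Lemma~\ref{lem:balance}.
 On $D$, we have $W \geq \ind \{K \geq 1\}$, because either $T = \infty$ and $W = K$, or $T < \infty$ and
 $K \geq F - \theta \geq \theta + 1$.
 Outside $D$, we have $Z = W = 0$ unless an endpoint of $e$ starts outside $\{u_-, u_+\}$, which has probability at most $2\delta$.
 It follows that $P (D, \,K \geq 1) \leq 2\theta\delta$, and
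 $$ P (D, \,K = 0) \ \geq \ (1 - \delta)^2 / 2 - 2\theta\delta \ \geq \ 1/2 - (2\theta + 1) \delta \ > \ 0. $$
 On this event, no particle ever enters or leaves $e$, so its endpoints never change.
\end{proof}

 In particular, walls exist and the system fixates by Lemma~\ref{lem:walls}.
 Cutting $e$ in Lemma~\ref{lem:untouched} also shows that, for some $v \in \{u_-, u_+\}$, the process on a half-line has
 probability $q > 0$ of keeping the profile $v$ at its end vertex at all times.
 By reflection and by the exchange of 0 and 1, this probability is the same for left and right half-lines and for both choices of $v$.

 Let $u \in \Gamma$.
 Since $H (u, u_-) + H (u, u_+) = F > 2\theta$, there is $v \in \{u_-, u_+\}$ with $H (u, v) > \theta$.
 Cut the two edges at the origin.
 With probability $q^2 P (\eta_0 (0) = u) > 0$, the vertices $-1, 0, 1$ of the cut process have profiles $v, u, v$ at all times.
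 The cut edges are then never live, so the original process does the same.
 Thus $P (\eta_{\infty} (0) = u) > 0$, and $u$ appears in $\eta_{\infty}$ almost surely by ergodicity. \hspace*{2mm} $\square$


\section{Proof of Theorem~\ref{th:half}}
\label{sec:half}

 Under~\eqref{eq:uniform}, Lemmas~\ref{lem:walls} and~\ref{lem:no-walls} show that the system coexists if walls exist and
 clusters otherwise.
 Now let $p := P (Z \leq \theta) \leq 1 / (2\theta + 1)$, and suppose that walls do not exist.
 Then $T < \infty$ almost surely and~\eqref{eq:strict} holds, since its proof used no relation between $F$ and $\theta$.
 On the event $K = k$, the set $\xi_T (e)$, which has at most $\theta$ elements, equals the symmetric difference
 $$ \xi_0 (e) \,\triangle\, \{i_1\} \,\triangle\, \cdots \,\triangle\, \{i_k\}. $$
 For each fixed $k \geq 0$, this symmetric difference is a uniform subset of $\{1, \ldots, F\}$ by Lemma~\ref{lem:levels}.
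 Therefore $P (K = k) \leq p$, and
 $$ E K \ \geq \ \sum_{k = 1}^{2\theta} P (K \geq k) \ \geq \ \sum_{k = 1}^{2\theta} (1 - kp) \ = \ 2\theta - \theta (2\theta + 1) p \ \geq \ \theta, $$
 which contradicts~\eqref{eq:strict}.
 So the system coexists.

 For the last assertion, apply Hoeffding's inequality~\cite{hoeffding_1963}, namely $P (Z \leq F/2 - s) \leq \exp (- 2 s^2 / F)$
 for $s > 0$, with $s = \sqrt{(F \log F)/2}$.
 If $\theta \leq F/2 - s$, then $2\theta + 1 \leq F$ and $p \leq 1/F \leq 1 / (2\theta + 1)$. \hspace*{2mm} $\square$


\end{document}
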